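\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\us}{\underline{s}}
\newcommand{\os}{\overline{s}}

\title{A Short Proof of the Generalized It\^o Formula with\\
Space-Time Lebesgue--Stieltjes Integrals of Local Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized It\^o formula of Elworthy, Truman and Zhao is proved under its
original hypotheses and without any smoothing. Time is frozen on the cells of a
partition, and the path is lowered by a constant which exceeds its oscillation
on each cell. The classical It\^o--Tanaka formula then gives an exact identity,
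and the result follows by bounded convergence. The semimartingale property is
read off from the formula. The same argument applies to local times along a curve.
\end{abstract}

\section{Introduction}

For a convex function of a continuous semimartingale, the second order term of
It\^o's formula becomes an integral of local time. This goes back to Tanaka
\cite{tanaka} and Meyer \cite{meyer}. Versions for functions which also depend on
time were given by Az\'ema, Jeulin, Knight and Yor \cite{ajky}, Eisenbaum
\cite{eisenbaum}, Ghomrasni and Peskir \cite{gp} and Peskir \cite{peskir}, among
others. The main result of Elworthy, Truman and Zhao \cite[Theorem 2.2]{etz} holds
for every continuous semimartingale. It requires only left derivatives, and its
correction term is a pathwise Lebesgue--Stieltjes integral of local time in space
and time. The proof in \cite{etz} mollifies the function in both variables, uses
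the time dependent occupation times formula, integrates by parts and passes to the
limit in the mollified measures. A second argument, which splits local time into a
continuous part and a jump part and estimates several double sums, shows that the
correction term has bounded variation. Feng and Zhao \cite{fz} extended the formula
by two-parameter Young integration. Saporito \cite{saporito} gave a path dependent
version, and Wilson \cite{wilson} placed the correction term in a general local
time-space calculus. These last two works also proceed by mollification.

In this paper we prove the theorem of \cite{etz} in full, leaving the function $f$
as it is. On each cell $[t_i,t_{i+1}]$ of a partition we first move the space
variable with time frozen at $t_i$, and then move time with the space variable
frozen. The first move is described by the It\^o--Tanaka formula for a function of
one variable, and the second by the fundamental theorem of calculus. There is one
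obstacle. The second move evaluates the time derivative of $f$ at
$(s,X(t_{i+1}))$. This point may lie to the right of $(s,X(s))$, and the derivative
is only left continuous. We therefore replace $X$ by $X-\e$, where $\e$ exceeds the
oscillation of $X$ on the cells. The derivatives of $f$ are then approached from the
left, and the local time from the right, which is in each case the side of
continuity. One passage to the limit gives the formula, and a rearrangement of its
last two terms gives the semimartingale property.

Splitting an increment into a space step and a time step is a standard device. It
underlies the functional It\^o formula of Dupire \cite{dupire} and Cont and
Fourni\'e \cite{cf}, it is combined with the classical It\^o formula on each cell in
\cite[Appendix B.1]{td}, and Lowther \cite{lowther} uses it for nondifferentiable
functions. Summation by parts against local time is used in \cite{wilson}, where
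the bounded variation of the correction term is also discussed. The idea of
approximating from one side is already present in the one-sided mollifiers of
\cite{etz}. What appears to be new is that a constant shift of the path, tied to the
partition, makes smoothing unnecessary.

Section 2 contains the theorem and its proof. In Section 3 we obtain the version
along a curve, \cite[Theorem 2.3]{etz}, in the same way. The separate results of
\cite[Section 3]{etz} on nondegenerate It\^o processes are not considered.

\section{The formula for continuous semimartingales}

We first fix the meaning of the terms in the theorem. \emph{Locally bounded} means
bounded on bounded sets. A function $g(s,x)$ is \emph{left continuous} if
$g(s_k,x_k)\to g(s,x)$ whenever $(s_k,x_k)\to(s,x)$ with $s_k\le s$ and $x_k\le x$.
(In \cite{etz} only nondecreasing sequences are tested. This is equivalent, since
every sequence as above has a nondecreasing subsequence.) Such a function is Borel,
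being a pointwise limit of step functions.

A function $g$ on $[0,\infty)\times\R$ has \emph{locally bounded variation in
$(s,x)$} if, on each bounded rectangle, the sum of the absolute values of its
rectangular increments over a grid is bounded independently of the grid. Suppose
that $g$ has this property and is left continuous, and that $g(0,\cdot)$ has locally
bounded variation. Then $\dd_xg(r,x)$ and $\dd_{s,x}g(s,x)$ denote the locally
finite signed measures $\nu_r$ and $\mu$ defined by
\begin{equation}\label{meas}
\nu_r([a,b))=g(r,b)-g(r,a),\qquad \mu([u,v)\times B)=\nu_v(B)-\nu_u(B),
\end{equation}
for bounded Borel sets $B$; see \cite{mcshane}. Accordingly, $\int_0^t$ with respect
to $\mu$ is taken over $[0,t)$.

Let $X=X(0)+M+V$ be a continuous semimartingale on a filtered probability space
satisfying the usual conditions. Its local time $L_t(x)$ is normalized by the
occupation times formula
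$\int_0^tk(X(s))\,\dd\langle X\rangle_s=2\int_\R k(x)L_t(x)\,\dd x$.
We use three textbook facts. For (A) and (B) see \cite[Theorem 3.7.1]{ks} or
\cite[Section VI.1]{ry}.

\begin{itemize}
\item[(A)] \emph{Regularity.} Almost surely, $L_t(x)$ is continuous and
nondecreasing in $t$ with $L_0=0$, and $L_{s_k}(x_k)\to L_s(x)$ whenever
$(s_k,x_k)\to(s,x)$ with $x_k\ge x$. For each $t$ the function $L_t(\cdot)$ is
c\`adl\`ag with compact support, and hence bounded.

\item[(B)] \emph{The It\^o--Tanaka formula.} Let $\varphi:\R\to\R$ be locally
absolutely continuous, with a left derivative $\varphi'$ satisfying
$\varphi'(b)-\varphi'(a)=\int_a^bk(x)\,\dd x+\nu([a,b))$ for all $a<b$. Here $k$ is
a locally bounded Borel function and $\nu$ is a locally finite signed measure, so
that $\varphi$ is a difference of convex functions. Then for $u<v$, almost surely,
\[
\varphi(X(v))-\varphi(X(u))=\int_u^v\varphi'(X(s))\,\dd X(s)
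+\frac12\int_u^vk(X(s))\,\dd\langle X\rangle_s+\int_\R(L_v-L_u)\,\dd\nu .
\]
The term in $k$ has been rewritten by the occupation times formula.

\item[(C)] \emph{Bounded convergence.} Let $H_n$ and $H$ be progressively measurable.
If almost surely $H_n\to H$ pointwise on $[0,t)$ and
$\sup_{n,\,s<t}|H_n(s)|<\infty$, then $\int_0^tH_n\,\dd X\to\int_0^tH\,\dd X$ in
probability. Indeed, $\int_0^t|H_n-H|\,|\dd V|$ and
$\int_0^t(H_n-H)^2\,\dd\langle M\rangle$ tend to zero almost surely, and
\cite[Proposition 3.2.26]{ks} applies.
\end{itemize}

We write $\partial_t^-$ and $\nabla^-$ for left derivatives in time and in space.
The following is Theorem 2.2 of \cite{etz}. The case $f_h=0$ is Theorem 2.1 there.

\begin{thm}\label{main}
Let $f=f_h+f_v$ be a real function on $[0,\infty)\times\R$ such that
\begin{itemize}
\item[(i)] $f$ is locally absolutely continuous in each variable separately;
\item[(ii)] $\partial_t^-f$ exists everywhere on $(0,\infty)\times\R$, and
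$\nabla^-f$ everywhere on $[0,\infty)\times\R$;
\item[(iii)] both of these derivatives are left continuous and locally bounded;
\item[(iv)] $f_h$ is $C^1$ in $x$, and the left $x$-derivative $\Delta^-f_h$ of
$\nabla f_h$ exists, is left continuous and is locally bounded;
\item[(v)] $g=\nabla^-f_v$ is left continuous and of locally bounded variation in
$(t,x)$, and $g(0,\cdot)$ is of locally bounded variation.
\end{itemize}
If $X$ is a continuous semimartingale, then so is $f(t,X(t))$, and almost surely,
for all $t\ge0$,
\begin{equation}\label{formula}
\begin{aligned}
f(t,X(t))-f(0,X(0))
={}&\int_0^t\partial_t^-f(s,X(s))\,\dd s+\int_0^t\nabla^-f(s,X(s))\,\dd X(s)\\
&+\frac12\int_0^t\Delta^-f_h(s,X(s))\,\dd\langle X\rangle_s\\
&+\int_\R L_t(x)\,\dd_xg(t,x)-\int_\R\int_0^tL_s(x)\,\dd_{s,x}g(s,x).
\end{aligned}
\end{equation}
\end{thm}

\begin{proof}
\emph{An exact identity.} Fix $t>0$, $\e>0$ and a deterministic partition
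$0=t_0<\dots<t_m=t$. For $s\in[t_i,t_{i+1})$ put $\us=t_i$ and $\os=t_{i+1}$. By (iv),
$\nabla f_h(t_i,\cdot)$ is continuous with a locally bounded left derivative, so it
is locally Lipschitz and is a primitive of $\Delta^-f_h(t_i,\cdot)$. Hence (B)
applies to $\varphi(x)=f(t_i,x-\e)$, with $k(x)=\Delta^-f_h(t_i,x-\e)$ and with $\nu$
the translate of $\nu_{t_i}$ by $\e$. Writing $Y=X-\e$, we get
\begin{align*}
f(t_i,Y(t_{i+1}))-f(t_i,Y(t_i))
={}&\int_{t_i}^{t_{i+1}}\nabla^-f(t_i,Y(s))\,\dd X(s)
+\frac12\int_{t_i}^{t_{i+1}}\Delta^-f_h(t_i,Y(s))\,\dd\langle X\rangle_s\\
&+\int_\R(L_{t_{i+1}}-L_{t_i})(x+\e)\,\nu_{t_i}(\dd x).
\end{align*}
By (i) and (ii), on every path,
\[
f(t_{i+1},Y(t_{i+1}))-f(t_i,Y(t_{i+1}))
=\int_{t_i}^{t_{i+1}}\partial_t^-f(s,Y(t_{i+1}))\,\dd s .
\]
Add these two equations and sum over $i$. In the local time terms use
\[
(L_{t_{i+1}}-L_{t_i})\,\nu_{t_i}
=\big(L_{t_{i+1}}\nu_{t_{i+1}}-L_{t_i}\nu_{t_i}\big)
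-L_{t_{i+1}}\,(\nu_{t_{i+1}}-\nu_{t_i}),
\]
where each $L$ is evaluated at $x+\e$. The first bracket telescopes, and
$\nu_{t_{i+1}}-\nu_{t_i}=\mu([t_i,t_{i+1})\times\cdot\,)$ by \eqref{meas}. Thus,
almost surely,
\begin{equation}\label{exact}
\begin{aligned}
f(t,X(t)-\e)-f(0,X(0)-\e)
={}&\int_0^t\partial_t^-f(s,X(\os)-\e)\,\dd s
+\int_0^t\nabla^-f(\us,X(s)-\e)\,\dd X(s)\\
&+\frac12\int_0^t\Delta^-f_h(\us,X(s)-\e)\,\dd\langle X\rangle_s\\
&+\int_\R L_t(x+\e)\,\nu_t(\dd x)-\int_{[0,t)\times\R}L_{\os}(x+\e)\,\mu(\dd s,\dd x).
\end{aligned}
\end{equation}

\emph{The limit.} Take $\e=1/n$. The paths of $X$ are uniformly continuous on
$[0,t]$, so we can choose a deterministic partition of mesh at most $1/n$ such that
\[
P\Big(\sup_{s<t}|X(\os)-X(s)|>1/n\Big)\le2^{-n}.
\]
By the Borel--Cantelli lemma, almost surely $X(\os)-\e\le X(s)$ for all $s<t$ once $n$
is large. As $n\to\infty$, therefore, both $(s,X(\os)-\e)$ and $(\us,X(s)-\e)$ tend to
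$(s,X(s))$ from the left in each coordinate, while $(\os,x+\e)$ tends to $(s,x)$ from
the right. By (iii), (iv) and (A), each integrand in \eqref{exact} converges
pointwise to the corresponding integrand in \eqref{formula}. On each path the
integrands are bounded uniformly in $n$, and the last two vanish for $x$ outside a
fixed compact set. So the stochastic integral converges in probability by (C), and
the other four integrals converge almost surely by bounded convergence. The left
side converges since $f$ is continuous in $x$. This proves \eqref{formula} almost
surely for each fixed $t$.

\emph{The semimartingale property.} Let $A_t$ be the last line of \eqref{formula}.
Since $\nu_t=\nu_0+\mu([0,t)\times\cdot\,)$,
\[
A_t=\int_\R L_t(x)\,\nu_0(\dd x)
+\int_{[0,\infty)\times\R}\big(L_t(x)-L_{s\wedge t}(x)\big)\,\mu(\dd s,\dd x).
\]
Both integrands are continuous and nondecreasing in $t$. For $t$ in a bounded
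interval they are uniformly bounded and vanish outside a fixed compact set.
Splitting $\nu_0$ and $\mu$ into positive and negative parts therefore writes $A$ as
a difference of two continuous nondecreasing processes. The process $A$ is adapted,
because all the other terms of \eqref{formula} are. Finally, $f$ is locally Lipschitz
by (i)--(iii), so both sides of \eqref{formula} are continuous in $t$. Hence
\eqref{formula} holds for all $t$ outside one null set, and it exhibits $f(t,X(t))$
as a continuous semimartingale.
\end{proof}

\begin{rmk}
Fact (B) concerns functions of $x$ alone and says nothing about dependence on time.
It is no deeper than the tools used in \cite{etz}. In \cite[Section VI.1]{ry} the
occupation times formula, on which the proof in \cite{etz} rests, is itself deduced
from the It\^o--Tanaka formula.
\end{rmk}

\section{The case of local times along a curve}

Let $l:[0,\infty)\to\R$ be continuous and of locally bounded variation. Put
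$X^*=X-l$, and let $L^*$ be the local time of $X^*$. The next statement is Theorem 2.3
of \cite{etz}. The left continuity of $g^*$ is implicit there, as it is part of the
definition of the integral.

\begin{thm}
Assume (i)--(iv) of Theorem \ref{main}, and suppose that
$g^*(t,x)=\nabla^-f_v(t,x+l(t))$ has the properties required of $g$ in (v). Then the
conclusions of Theorem \ref{main} hold with $L^*$ and $g^*$ in place of $L$ and $g$.
\end{thm}

\begin{proof}
On the cell $[t_i,t_{i+1}]$ make the space step in two parts. First move $X^*$, by
applying (B) to $X^*$ and $x\mapsto f(t_i,x+l(t_i)-\e)$. Then move $l$, by applying
(B) to $l$ and $x\mapsto f(t_i,c+x-\e)$. Since $l$ has zero quadratic variation and
zero local time, this second identity is deterministic and holds for every $c$, so
we may put $c=X^*(t_{i+1})$. The time step is unchanged.

Summing as before, and using $\langle X^*\rangle=\langle X\rangle$, we obtain
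\eqref{exact} with three changes. The local time terms are formed from $L^*$ and $g^*$.
The function $\Delta^-f_h$ is evaluated at $(\us,X^*(s)+l(\us)-\e)$. The stochastic
integral is replaced by
\[
\int_0^t\nabla^-f\big(\us,X^*(s)+l(\us)-\e\big)\,\dd X^*(s)
+\int_0^t\nabla^-f\big(\us,X^*(\os)+l(s)-\e\big)\,\dd l(s).
\]
For $\e=1/n$ choose a partition of mesh at most $1/n$ such that, outside an event of
probability at most $2^{-n}$, the oscillations of $X^*$ and $l$ on each cell add up to
at most $\e$. Almost surely, for large $n$, the derivatives of $f$ and $f_h$ are then
evaluated only at space points in $[X(s)-2\e,X(s)]$. The limit is taken as in
Theorem \ref{main}, and the two integrals above combine because
$\dd X^*+\dd l=\dd X$. The last step of that proof applies without change.
\end{proof}

\end{document}
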